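# Compactness and Holomorphic Convexity of the Space of Sections of Twistor Spaces with Circle Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a compactness theorem for holomorphic sections of the Deligne–Hitchin moduli space of $\mathrm{SL}(n,\mathbb C)$. An upper bound for the energy, together with a bound for the monodromy in the mean over the unit circle, forces subconvergence up to bubbling over $0$ and $\infty$. As a consequence, the normalized space of irreducible sections is a dense Zariski open subset of a Stein space. The proof starts from a sharp inequality between energy and monodromy, whose equality case singles out the twistor lines. Corresponding results are proved for hyperkähler manifolds with a rotating circle action and proper moment map.

*Mathematics Subject Classification:* 53C26; 53C28; 53C43; 14H60; 32E05

## 1 Introduction

Let $\Sigma$ be a compact Riemann surface of genus at least two. Gluing the moduli spaces of $\mathrm{SL}(n,\mathbb C)$ $\lambda$-connections on $\Sigma$ and on $\overline\Sigma$ gives the Deligne–Hitchin moduli space $\mathcal M_{\rm DH}\to\mathbb CP^1$. It is the twistor space of the moduli space of solutions to the self-duality equations [Hi87, Si97]. Over $\mathbb C^*$ it is the product of $\mathbb C^*$ with the character variety $\mathcal M_{\rm B}$. A holomorphic section $s$ is therefore determined by its *monodromy*
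$$\rho_s\colon\mathbb C^*\longrightarrow\mathcal M_{\rm B},$$
a holomorphic map which usually has essential singularities at both ends.

Solutions of the self-duality equations give the twistor lines. Equivariant harmonic maps into other symmetric spaces, Riemannian or not, give further sections. For this reason Beck, Biswas, Heller and Röser [BBHR] proposed to study the global geometry of the space $\mathcal S$ of sections. They described its symplectic geometry, identified the energy functional of [BeHR] as a moment map, and proved that $\mathcal S$ is disconnected for $n=2$.

Two basic questions remain. The first is how sections degenerate, and what kind of complex space they form. For a *compact* hyperkähler manifold, the volume of a curve in the twistor space is plurisubharmonic [KV] and exhausts the cycle space [DLM]. Verbitsky [Ve] obtained Stein spaces in this way for K3 surfaces. Those arguments use compactness to confine the curves, whereas $\mathcal M_{\rm DH}$ is non-compact and singular. The compactness theory of harmonic maps [SU] does not apply either, since the energy of a section is complex-valued and not coercive.

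The second question is how to recognize the twistor lines. Simpson [Si97] asked whether reality suffices, and it does not [BiHR, HH]. In [BeHR] the sign of the energy was used to show that certain real sections are not twistor lines.

We address both questions by comparing the energy with the monodromy. Write $\mathcal E_0(s)$ and $\mathcal E_\infty(s)$ for the energies of $s$ at $0$ and $\infty$. Let $e\colon\mathcal M_{\rm B}\to[0,\infty)$ be the energy of the harmonic metric, normalized as $\|\Phi\|^2/2\pi$, and let $\langle\,\cdot\,\rangle$ denote the mean over $|\lambda|=1$. We show that every irreducible section satisfies
$$\operatorname{Re}\mathcal E_0(s)+\langle e\circ\rho_s\rangle\ \ge\ 0,$$
with equality exactly for twistor lines (Theorem 4.3). No reality condition or assumption on the normal bundle is involved.

The main result is that these quantities control degenerations. *A sequence of irreducible sections along which $\operatorname{Re}\mathcal E_0$, $\operatorname{Re}\mathcal E_\infty$ and $\langle e\circ\rho_s\rangle$ are bounded above subconverges to a section together with compact curves in the fibres over $0$ and $\infty$* (Theorem 5.2). This also holds for the admissible sections coming from harmonic maps, reducible or not. At an end where the limit is stable, the energy lost is a non-negative integer, which vanishes exactly when there is no bubble (Theorem 5.3). We deduce that the normalized closure of $\mathcal S$ in the cycle space is holomorphically convex, and that *the normalization of $\mathcal S$ is a dense Zariski open subset of a Stein space* (Theorem 5.5). This covers every component of $\mathcal S$, whatever its degree and normal bundle. We do not classify the components.

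The inequality holds on every hyperkähler manifold with a Hamiltonian rotating circle action (Theorem 2.1). Holomorphic convexity holds under natural properness assumptions (Theorem 3.3).

Several tools are borrowed. The form used in Theorem 2.1 is essentially that of Hitchin's meromorphic connection [Hi13]. The gauge in Theorem 4.3 comes from the loop group factorization underlying [DPW]. The relation between the energy of a harmonic map and Chern–Simons theory appears in [An, Hi02, HHT]. Here we use it to bound the area of a section in a projective completion. The completions are those of Simpson [Si97] and de Cataldo–Zhang [dCZ], and in the general case a Kähler cut as in [Ha, BGL].

Sections 2 and 3 treat general twistor spaces. Section 4 establishes the a priori estimate for $\mathcal M_{\rm DH}$, and Section 5 proves the main results. Throughout, $\Delta_r=\{|\lambda|<r\}$, and complex spaces carry their reduced structure.

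## 2 The energy of a section of a twistor space

### 2.1 Twistor space and rotating circle action

Let $(M,g,I,J,K)$ be a connected hyperkähler manifold, not necessarily complete. Put
$$\Omega=\omega_J+i\omega_K,\qquad \Omega_\lambda=\Omega+2i\lambda\omega_I+\lambda^2\overline\Omega,\qquad x(\lambda)=\frac{1-|\lambda|^2}{1+|\lambda|^2}.$$
Let $I_\lambda$ be the complex structure for which $\Omega_\lambda$ has type $(2,0)$, and let $\omega_\lambda$ be its Kähler form. Then $\omega_I-x(\lambda)\omega_\lambda$ is a linear combination of $\Omega_\lambda$ and $\overline{\Omega_\lambda}$. The twistor space $\varpi\colon Z=\mathbb CP^1\times M\to\mathbb CP^1$ has fibres $Z_\lambda=(M,I_\lambda)$. Its real structure induces an antiholomorphic involution $\tau$ on sections [HKLR].

Assume that $S^1$ acts isometrically on $M$, with generator $X$ and real moment map $\mu$, and that
$$\mathcal L_X\Omega=i\Omega,\qquad d\mu=-\iota_X\omega_I .$$
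Then $\zeta\cdot(\lambda,p)=(\zeta\lambda,\zeta p)$ defines an action on $Z$ by biholomorphisms. The form $\alpha=-i\,\iota_X\Omega$ satisfies $d\alpha=\Omega$.

For a holomorphic section $s(\lambda)=(\lambda,f(\lambda))$, define
$$\mathcal E_0(s)=\tfrac12\,\alpha\big(\partial_\lambda f(0)\big)-\mu(f(0)),\qquad \mathcal E_\infty(s)=\overline{\mathcal E_0(\tau s)}.$$
Up to normalization and sign conventions, $\mathcal E_0$ is the energy of [BeHR, BBHR]. The twistor lines are the sections with $f$ constant.

### 2.2 The energy and the moment map

**Theorem 2.1.** *The energy $\mathcal E_0$ is a holomorphic function of the $1$-jet of $s$ at $0$. Every holomorphic section over a disc containing $\overline\Delta_1$ satisfies*
$$\operatorname{Re}\mathcal E_0(s)+\langle\mu\circ f\rangle=\frac1{2\pi}\int_{\Delta_1}f^*\omega_I=\frac1{4\pi}\int_{\Delta_1}x(\lambda)\,|df|^2. \tag{2.1}$$
*In particular, the left side is non-negative and vanishes exactly for twistor lines.*

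*Proof.* On $\varpi^{-1}(\mathbb C^*)$ put
$$\eta=\lambda^{-1}\alpha+\lambda\overline\alpha-2\mu\,\frac{d\lambda}{\lambda},\qquad \Theta=d\eta+2i\omega_I .$$
Since $\iota_X\Omega_\lambda=i\alpha-2i\lambda\,d\mu-i\lambda^2\overline\alpha$, we have
$$\Theta=\lambda^{-1}\Omega_\lambda+i\lambda^{-2}\,d\lambda\wedge\iota_X\Omega_\lambda .$$
This form has type $(2,0)$ on $Z$, so $s^*\Theta=0$. The integral of $s^*\eta$ over $|\lambda|=\varepsilon$ tends to $4\pi i\,\mathcal E_0(s)$ as $\varepsilon\to0$. Stokes' theorem gives
$$4\pi i\,\mathcal E_0(s)=\oint_{|\lambda|=r}s^*\eta+2i\int_{\Delta_r}f^*\omega_I. \tag{2.2}$$
The derivative of the right side along a variation $V$ of local holomorphic sections is $\oint\Theta(V,\partial_\lambda s)\,d\lambda$. This is complex linear in $V$, which proves the first assertion.

On the unit circle, $\lambda^{-1}\alpha+\lambda\overline\alpha$ is real. The imaginary part of (2.2) for $r=1$ is therefore the first equality in (2.1). At the point $\lambda$ the map $df$ is $I_\lambda$-linear. Hence $f^*\Omega_\lambda=0$ there, and $f^*\omega_\lambda$ is $\frac12|df|^2$ times the area form. This gives the second equality. If the integral vanishes, then $f$ is constant on $\Delta_1$, and $s$ is a twistor line by the identity theorem. ∎

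## 3 Limits of sections and holomorphic convexity

### 3.1 Sections as cycles

In this subsection and the next, $\varpi\colon Z\to\mathbb CP^1$ may be singular. We assume that $\varpi^{-1}(\mathbb C^*)=Z_1\times\mathbb C^*$, where $Z_1$ is a closed analytic subspace of some $\mathbb C^N$. We fix a Zariski open subset $Z^\circ\subset Z$ on which $\varpi$ is a submersion of manifolds. Let $\mathcal S$ be the space of sections with values in $Z^\circ$. For any section $s$, let $\rho_s\colon\mathbb C^*\to Z_1$ be its component in $Z_1$, again called its monodromy.

Let $\mathcal C$ be the Barlet space of compact effective $1$-cycles in $Z$ of degree one over $\mathbb CP^1$. We use the following standard facts [BM, Bi].

- A sequence of cycles subconverges if the supports lie in one compact set and the areas are bounded. Convergence holds as currents and, for the supports, in the Hausdorff sense.
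- The local version holds for closed analytic curves of locally bounded area. This is Bishop's theorem.
- $\mathcal C$ is a metrizable complex space, and $\mathcal S$ is a Zariski open subspace of it.

Since $Z_1$ contains no compact curves, each point of $\mathcal C$ has the form $s+V_0+V_\infty$. Here $s$ is a section, and the *bubbles* $V_0$ and $V_\infty$ are cycles in $Z_0$ and $Z_\infty$. Convergence in $\mathcal C$ implies locally uniform convergence of $\rho_s$ on $\mathbb C^*$.

The next lemma prevents sections from escaping to infinity near $\lambda=0$.

**Lemma 3.1.** *Let $\overline Y\to\Delta_{2r}$ be a proper holomorphic map. Let $B$ be an effective Cartier divisor on $\overline Y$ with $B\cdot\Gamma\ge0$ for every compact curve $\Gamma$ over $0$, and put $Y=\overline Y\setminus\operatorname{supp}B$. Let $s_j\colon\Delta_{2r}\to Y$ be sections which converge locally uniformly on $\Delta_{2r}\setminus\{0\}$ to a map into $Y$. If the areas of $s_j(\Delta_r)$ in $\overline Y$ are bounded, then all $s_j(\overline\Delta_r)$ lie in one compact subset of $Y$.*

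*Proof.* It suffices to prove this for a subsequence of any given subsequence. By Bishop's theorem we may assume that the $s_j$ converge to a cycle $\bar s+\sum n_i\Gamma_i$. Here $\bar s$ is a section of $\overline Y$, the $n_i$ are positive, and the $\Gamma_i$ are irreducible compact curves over $0$.

Choose a smooth Hermitian metric on $\mathcal O(B)$. By the Poincaré–Lelong formula, the intersection number of $B$ with a section over $\Delta_r$ is the integral of the curvature form plus a boundary term on $|\lambda|=r$. Both terms pass to the limit. Since $B\cdot s_j=0$, we obtain
$$0=B\cdot\bar s+\sum n_i\,B\cdot\Gamma_i .$$
All summands are non-negative, so all vanish. Thus $\bar s$ misses $B$, and each $\Gamma_i$ is either disjoint from $B$ or contained in it.

The set $\bar s(\overline\Delta_r)\cup\bigcup\Gamma_i$ is a Hausdorff limit of connected compact sets, so it is connected. Hence no $\Gamma_i$ is contained in $B$. The limit is therefore a compact subset of $Y$, and the claim follows. ∎

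### 3.2 A criterion for holomorphic convexity

Let $\widehat{\mathcal S}$ be the normalization of the closure of $\mathcal S$ in $\mathcal C$. It contains the normalization $\mathcal S^\nu$ of $\mathcal S$ as a dense Zariski open subset.

**Proposition 3.2.** *Let $\mathcal E_0,\mathcal E_\infty$ be holomorphic functions on $\mathcal S$ with the following properties.*

*(a) A sequence in $\mathcal S$ subconverges in $\mathcal C$ if its monodromy is locally uniformly bounded on $\mathbb C^*$ and $\operatorname{Re}\mathcal E_0$, $\operatorname{Re}\mathcal E_\infty$ are bounded above along it.*

*(b) $\operatorname{Re}\mathcal E_0$ and $\operatorname{Re}\mathcal E_\infty$ are bounded above along every sequence in $\mathcal S$ which converges in $\mathcal C$.*

*Then $\mathcal E_0$ and $\mathcal E_\infty$ extend holomorphically to $\widehat{\mathcal S}$, and $\widehat{\mathcal S}$ is holomorphically convex. Its Remmert reduction embeds $\mathcal S^\nu$ as a dense Zariski open subset of a Stein space.*

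*Proof.* By (b), the real parts of the two functions are locally bounded above on $\widehat{\mathcal S}$. Compose with a Cayley transform and apply Riemann's extension theorem and the maximum principle. This gives the holomorphic extensions. For fixed $\lambda\in\mathbb C^*$, the map $\rho(\lambda)\colon\widehat{\mathcal S}\to\mathbb C^N$ is continuous, and it is holomorphic on $\mathcal S^\nu$. Hence it is holomorphic.

Let $K\subset\widehat{\mathcal S}$ be compact. At each point of its holomorphic hull, the quantities $\operatorname{Re}\mathcal E_0$, $\operatorname{Re}\mathcal E_\infty$ and $|\rho(\lambda)|$ are bounded by their suprema over $K$. The last supremum is locally bounded in $\lambda$.

Take a sequence $y_j$ in the hull, and fix a metric on $\widehat{\mathcal S}$. Choose $y_j'\in\mathcal S^\nu$ within distance $1/j$ of $y_j$, satisfying the same bounds with an error of at most $1$ for $1/j\le|\lambda|\le j$. By (a) and the properness of normalization, $y'_j$ subconverges, and hence so does $y_j$. Thus the hull is compact.

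The Remmert reduction $q$ is a proper surjection onto a Stein space, with connected fibres and $q_*\mathcal O=\mathcal O$. The monodromy is constant on each fibre. Let $y\in\mathcal S^\nu$ lie over $s$. All cycles near $s$ are sections, and sections are determined by their monodromy. Hence $y$ is isolated in its fibre, which must then be $\{y\}$. Therefore $q$ is an open embedding on $\mathcal S^\nu$. The complement of its image is $q(\widehat{\mathcal S}\setminus\mathcal S^\nu)$, which is analytic by the proper mapping theorem. ∎

### 3.3 Proper moment maps

We return to the setting of Section 2, with $Z^\circ=Z$.

**Theorem 3.3.** *Assume that $\mu$ is proper and bounded below, that the fixed point set of $S^1$ in $M$ is compact, and that the action on $Z$ extends to a holomorphic $\mathbb C^*$-action. Then the energies have properties (a) and (b), with $\rho_s(\lambda)=\lambda^{-1}\cdot s(\lambda)$. In particular, $\widehat{\mathcal S}$ is holomorphically convex and $\mathcal S^\nu$ is Zariski open in a Stein space.*

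The hypotheses hold, for example, for Higgs moduli spaces of coprime rank and degree.

*Proof.* The function $\mu$ is a Kähler potential for $I_1$ [HKLR]. It is an exhaustion, so $Z_1$ is Stein and Section 3.1 applies. Property (b) is immediate from (2.1). To prove (a), we construct a completion of $Z$ near $\lambda=0$.

*The completion.* Normalize $\mu\ge0$. Choose $\ell$ larger than all critical values of $\mu$, and $\varepsilon>0$ with $\varepsilon\sqrt{2\ell}<1/2$. Consider the complex manifold
$$W=\{(z,t,\lambda)\in Z\times\mathbb C\times\Delta_\varepsilon:\ \varpi(z)=t\lambda\},$$
which is diffeomorphic to $M\times\mathbb C\times\Delta_\varepsilon$. Let $\mathbb C^*$ act by $(\zeta z,\zeta t,\lambda)$, and put $P=\mu+\frac12|t|^2$. The generator of the real flow $\zeta=\exp u$ has $M$-component $-I_{t\lambda}X$. Where $|t\lambda|\le1/2$, it follows that
$$\frac{dP}{du}=x(t\lambda)|X|^2+|t|^2\ \ge\ \tfrac35|X|^2+|t|^2. \tag{3.1}$$
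The level set $\{P=\ell\}$ is thus transverse to the flow. Its quotient $\overline Y=\{P=\ell\}/S^1$ is a complex orbifold, proper over $\Delta_\varepsilon$. As a smooth orbifold it is $\overline M\times\Delta_\varepsilon$, where $\overline M$ is the Kähler quotient of $M\times\mathbb C$ at level $\ell$. Let $B$ be the divisor $t=0$. A multiple of $B$ is Cartier.

The map $(z,t,\lambda)\mapsto t^{-1}z$ identifies $\overline Y\setminus B$ with $Y=\varpi^{-1}(\Delta_\varepsilon)$. To see this, fix $z\in Z_\lambda$ and consider $P(tz,t,\lambda)$ for real $t>0$. It is strictly increasing for $t\le\sqrt{2\ell}$, and it exceeds $\ell$ for larger $t$. It drops below $\ell$ as $t\to0$, since otherwise the backward orbit would stay in a compact set on which (3.1) has a positive lower bound. So it takes the value $\ell$ exactly once.

The quotients of $M\times\mathbb C$ at levels $\ell'\ge\ell$ give Kähler forms $\kappa_{\ell'}$ on the same complex orbifold $\overline M$. By the Duistermaat–Heckman theorem [DH],
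$$[\kappa_{\ell'}]=[\kappa_\ell]+2\pi(\ell'-\ell)[B].$$
Letting $\ell'\to\infty$ shows that $B\cdot\Gamma\ge0$ for all curves $\Gamma\subset\overline M$.

For large $c$, the closed form $\kappa=\kappa_\ell+c\,i\,d\lambda\wedge d\bar\lambda$ is positive on all complex tangent lines at points of the central fibre. After decreasing $\varepsilon$, this holds on all of $\overline Y$. On $Z_0=M$ the form $\kappa_\ell$ is cohomologous to $\omega_I$, because $\overline M\setminus B$ is symplectically $\{\mu<\ell\}$ and its identification with $M$ is along the gradient flow. As $Y$ retracts onto $Z_0$, we have $\kappa=\omega_I+d\beta$ on $Y$ for some $1$-form $\beta$.

*Property (a).* Let $s_j$ be as in (a). By Montel's theorem we may assume that it converges locally uniformly over $\mathbb C^*$. Then $\langle\mu\circ f_j\rangle$ is bounded. The integrand in (2.1) is non-negative, so $\int_{\Delta_r}f_j^*\omega_I$ is bounded for $r\le1$. For small $r$,
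$$\int_{\Delta_r}s_j^*\kappa=\int_{\Delta_r}f_j^*\omega_I+\oint_{|\lambda|=r}s_j^*\beta$$
is therefore bounded, and so is the area of $s_j(\Delta_r)$ in $\overline Y$. By Lemma 3.1 these discs stay in a compact subset of $Z$. The same argument applied to $\tau s_j$ deals with $\lambda=\infty$. The cycles $s_j$ thus have bounded area and lie in one compact set. ∎

## 4 Sections of the Deligne–Hitchin moduli space

The Deligne–Hitchin moduli space is singular, and the moment map is not proper on its smooth locus, so Theorem 3.3 does not apply to it. We argue with connections instead. This also weakens the hypothesis on the monodromy to a bound in the mean on one circle.

### 4.1 Lifts and the energy

Let $Y\to\mathbb C$ be the moduli space of semistable $\lambda$-connections of rank $n$ with trivial determinant on $\Sigma$ [Si94, Si97]. The space $Z=\mathcal M_{\rm DH}$ is the union of $Y$ and the corresponding space for $\overline\Sigma$, which has coordinate $\lambda^{-1}$. They are glued along $\mathcal M_{\rm B}\times\mathbb C^*$. Let $Z^\circ$ be the stable locus, so that $\mathcal S$ is the space of irreducible sections. Every statement below about $\lambda=0$ has a counterpart at $\infty$, obtained by replacing $\Sigma$ with $\overline\Sigma$.

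**Definition 4.1.** A *lift* of a section $s$ over $\mathbb C$ is a holomorphic family $\mathcal V\to\Sigma\times\mathbb C$ of semistable $\lambda$-connections with trivialized determinant which represents $s$. A *lifted section* is a section of $Z$ together with lifts over $\mathbb C$ and over $\mathbb CP^1\setminus\{0\}$.

An irreducible section has a lift, unique up to isomorphism (cf. [BiHR, Lemma 2.2]). Indeed, lifts exist locally, their automorphisms are $n$-th roots of unity, and $\mathbb C$ is contractible. A flat family $\lambda^{-1}\Phi+\nabla+\lambda\Psi$ whose two Higgs pairs are semistable also defines a lifted section. These are the admissible sections of [BBHR].

**Lemma 4.2.** *Let $h$ be a smooth Hermitian metric of determinant one on $\mathcal V$ over $\Sigma\times\{|\lambda|=r\}$. Then $\mathcal V$ has a smooth frame of determinant one over $\Sigma\times\overline\Delta_r$ which is holomorphic in $\lambda$ and $h$-unitary for $|\lambda|=r$.*

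*Proof.* Choose a holomorphic frame near $U\times\overline\Delta_r$, where $U\subset\Sigma$ is a disc. The factorization $L\mathrm{GL}_n=\Omega\mathrm U_n\cdot L^+\mathrm{GL}_n$ [PS, Theorem 8.1.1], applied to $h^{1/2}$, gives $h=b^*b$. Here $b$ is smooth and extends holomorphically and invertibly over $\Delta_r$. So unitary frames holomorphic in $\lambda$ exist locally on $\Sigma$.

An invertible holomorphic matrix function on a disc which is unitary on the boundary is constant. Hence the determinant of such a frame does not depend on $\lambda$, and those of determinant one form a principal $\mathrm{SU}(n)$-bundle over $\Sigma$. Every such bundle on a surface is trivial. ∎

In such a frame the flat connections are $d+A(\lambda)$, with
$$A(\lambda)=\lambda^{-1}\Phi+\sum_{k\ge0}\lambda^kA_k,\qquad \Phi\in\Omega^{1,0}(\Sigma,\mathfrak{sl}_n),\quad A_k\in\Omega^1(\Sigma,\mathfrak{sl}_n). \tag{4.1}$$
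Following [BeHR] and [BBHR, Section 5.1], the energy is
$$\mathcal E_0(s)=\frac1{2\pi i}\int_\Sigma\operatorname{tr}(\Phi\wedge A_1).$$
It only requires a lift near $0$, and it is a holomorphic function on $\mathcal S$. We define $\mathcal E_\infty$ by the same formula on $\overline\Sigma$.

Let $\mathcal G$ be the group of smooth maps $\Sigma\to\mathrm{GL}(n,\mathbb C)$ with constant determinant. It acts on trace-free connection forms by $A\cdot g=g^{-1}Ag+g^{-1}dg$. It is connected, and $\pi_1(\mathcal G)=\mathbb Z\oplus\mathbb Z$. The two invariants of a loop $g$ are
$$\deg g=\frac1{24\pi^2}\int_{\Sigma\times S^1}\operatorname{tr}(g^{-1}dg)^3$$
and the winding number of $\det g$. For a smooth loop $A(\theta)$ of flat connection forms, put
$$\operatorname{cs}(A)=-\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_\Sigma\operatorname{tr}(A\wedge\partial_\theta A)\,d\theta .$$
This is the Chern–Simons functional on $\Sigma\times S^1$. Since each $A(\theta)$ is flat, that functional is unchanged by adding a $d\theta$-component to $A$. Its transformation law therefore gives, for a suitable orientation of $\Sigma\times S^1$,
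$$\operatorname{cs}(A\cdot g)=\operatorname{cs}(A)+\deg g. \tag{4.2}$$
For (4.1), the residue of $\operatorname{tr}(A\wedge\partial_\lambda A)$ at $0$ is $2\operatorname{tr}(\Phi\wedge A_1)$. Hence
$$\mathcal E_0(s)=\operatorname{cs}\big(A|_{|\lambda|=r}\big). \tag{4.3}$$
In particular, $\mathcal E_0$ does not depend on the frame.

### 4.2 An a priori estimate

For a matrix-valued $1$-form $A$, write $\|A\|^2=\int_\Sigma\operatorname{tr}(A\wedge *A^*)$ and $A^+=\frac12(A+A^*)$. For a flat connection with monodromy $\rho$, define
$$e(\rho)=\frac1{4\pi}\inf\|A^+\|^2,$$
where $A$ runs over its connection forms in all frames of determinant one.

This depends only on the point of $\mathcal M_{\rm B}$. Indeed, in a unitary splitting adapted to a Jordan–Hölder filtration, the off-diagonal blocks only increase $\|A^+\|$, and they can be scaled away. For a semisimple connection the infimum is attained by the harmonic metric [Co, Do87] and equals $\|\Phi\|^2/2\pi$, where $\Phi$ is the associated Higgs field. The function $e$ is continuous and proper on $\mathcal M_{\rm B}$ [Hi87, Si94].

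**Theorem 4.3.** *Let $s$ be a lifted section, and put $\bar e=\langle e\circ\rho_s\rangle$ and $\delta=\operatorname{Re}\mathcal E_0(s)+\bar e$. Then $\delta\ge0$, and for $0<|\lambda|<1$,*
$$\sqrt{e(\rho_s(\lambda))}\ \le\ \frac{|\lambda|^{-1}+|\lambda|}2\Big(\sqrt{\bar e}+\sqrt\delta\Big)+\sqrt{\frac{1+|\lambda|^2}{1-|\lambda|^2}\,\delta}. \tag{4.4}$$
*If $\rho_s$ is irreducible on the unit circle, then $\delta=0$ if and only if $s$ is a twistor line.*

*Proof.* Fix $\varepsilon>0$. By continuity of $e$, we can divide the unit circle into finitely many arcs, on each of which one metric realizes $e\circ\rho_s$ up to $\varepsilon/2$. Interpolate linearly between consecutive metrics on short arcs, and normalize the determinant. The energies of the interpolating metrics are bounded independently of the lengths of these arcs. Taking the arcs short enough and applying Lemma 4.2, we obtain a frame in which
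$$a:=\frac1{4\pi}\big\langle\|A^+\|^2\big\rangle\le\bar e+\varepsilon .$$

By Parseval's identity,
$$4\pi a=\|A_0^+\|^2+\tfrac12\|A_1+\Phi^*\|^2+\tfrac12\sum_{k\ge2}\|A_k\|^2. \tag{4.5}$$
Since $*\Phi=-i\Phi$, the $L^2$ product of $A_1$ with $\Phi^*$ is $i\int\operatorname{tr}(\Phi\wedge A_1)=-2\pi\mathcal E_0(s)$. Put $Q_1=A_1-\Phi^*$ and $Q_k=A_k$ for $k\ge2$, and let $b=a+\operatorname{Re}\mathcal E_0(s)$. Then (4.5) becomes
$$4\pi b=\|A_0^+\|^2+\tfrac12\sum_{k\ge1}\|Q_k\|^2. \tag{4.6}$$
Thus $0\le b\le\delta+\varepsilon$, and so $\delta\ge0$.

Equations (4.5) and (4.6) give
$$2\|\Phi\|\le\|A_1+\Phi^*\|+\|Q_1\|\le\sqrt{8\pi a}+\sqrt{8\pi b}.$$
For $0<|\lambda|<1$ we have
$$A(\lambda)^+=\big((\lambda^{-1}+\bar\lambda)\Phi\big)^++A_0^++\sum_{k\ge1}(\lambda^kQ_k)^+ .$$
The first term has norm $(|\lambda|^{-1}+|\lambda|)\|\Phi\|/\sqrt2$. By (4.6) and the Cauchy–Schwarz inequality, the remaining terms together have norm at most
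$$\sqrt{4\pi b}\,\Big(1+2\sum_{k\ge1}|\lambda|^{2k}\Big)^{1/2}=\sqrt{4\pi b}\,\sqrt{\frac{1+|\lambda|^2}{1-|\lambda|^2}} .$$
Letting $\varepsilon\to0$ proves (4.4).

If $\rho_s$ is irreducible on the unit circle, the harmonic metrics depend smoothly on $\lambda$, and we may take $\varepsilon=0$. If also $\delta=0$, then (4.6) gives $A=\lambda^{-1}\Phi+A_0+\lambda\Phi^*$ with $A_0$ unitary. Flatness of this family is equivalent to the self-duality equations, so $s$ is a twistor line. Conversely, a twistor line has $\bar e=\|\Phi\|^2/2\pi=-\mathcal E_0$. ∎

### 4.3 A projective completion and the determinant line bundle

We need two algebraic facts about $Y$.

First, the construction in [Si94, I, Section 4] gives an ample line bundle $\mathcal L$ on $Y$. Its pullback along any family $\mathcal V$ of semistable $\lambda$-connections is a fixed tensor product of powers of $\det H^0(\Sigma,\mathcal V(\nu))$, for two large values of $\nu$. Scalar automorphisms act trivially on this product.

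Second, the geometric quotient
$$\overline Y=\big\{(y,t,\lambda)\in Y\times\mathbb C^2:\ \varpi(y)=t\lambda,\ \text{and $y$ is not a nilpotent Higgs bundle if $t=0$}\big\}\big/\mathbb C^*$$
exists and is projective over the $\lambda$-line [Si97, Section 11], [dCZ, Theorem 2.13]. The latter result is stated for $\mathrm{GL}(n,\mathbb C)$, and we take the closed subvariety with trivial determinant. The open set $t\neq0$ is $Y$.

A sufficiently divisible power of $t$ defines an effective Cartier divisor $B$ with support $\overline Y\setminus Y$. Over $\lambda=0$, this power of $t$ and suitable powers of the components of the Hitchin map are sections of $\mathcal O(B)$ without common zeros. Hence $B\cdot\Gamma\ge0$ for every curve $\Gamma$ over $0$.

We may assume, after modifying $\overline Y$ along $B$ and replacing $\mathcal L$ by a power, that
$$\overline Y\subset\mathbb CP^N\times\mathbb C\ \text{ is closed},\qquad \mathcal O(1)|_Y=\mathcal L. \tag{4.7}$$
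Indeed, take the closure of $Y$ in an embedding over $\mathbb C$ defined by a power of $\mathcal L$. Some blow-up of this closure, with centre disjoint from $Y$, dominates $\overline Y$ [St, Tag 081T]. It carries a relatively very ample bundle which restricts to a power of $\mathcal L$ on $Y$. The pullback of $B$ retains the properties above.

We next describe sections of $\mathcal L$ in terms of connections. Let $\mathcal A$ be the vector space of trace-free connection forms. The determinant bundles of the twisted operators $\bar\partial+A^{0,1}$ [Qu] give a continuous $\mathcal G$-equivariant line bundle on $\mathcal A$, which agrees with the pullback of $\mathcal L$ along semistable families. Choose a continuous trivialization $\sigma$ of it depending only on $A^{0,1}$.

For $\vartheta\in H^0(Y,\mathcal L)$, $\lambda\ne0$ and $A$ flat, put $\widehat\vartheta(\lambda,A)=\vartheta/\sigma$. This function is continuous, because parallel transport identifies flat connections continuously with members of the holomorphic family over $\operatorname{Hom}(\pi_1\Sigma,\mathrm{SL}_n)$. If $A$ is a loop of flat connections on $|\lambda|=r$ along which $\widehat\vartheta\neq0$, let $w(A)$ be the winding number of $\widehat\vartheta(\lambda,A(\lambda))$.

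**Lemma 4.4.** *There is an integer $m$, depending only on $\mathcal L$, such that*
$$w(A\cdot g)=w(A)+m\deg g$$
*for all loops $g$ in $\mathcal G$. If $A$ comes from a lift of $s$ as in (4.1), then $w(A)$ is the number $N(s)$ of zeros of $\vartheta\circ s$ in $\Delta_r$.*

*Proof.* We have $\widehat\vartheta(\lambda,A\cdot g)=c(A,g)\,\widehat\vartheta(\lambda,A)$ for a continuous cocycle $c\colon\mathcal A\times\mathcal G\to\mathbb C^*$. Since $\mathcal A$ is contractible, the winding number of $c$ defines a homomorphism $\pi_1(\mathcal G)\to\mathbb Z$. It vanishes on the standard loop of scalars, whose class is $(0,n)$. It is therefore an integer multiple of $\deg$.

In (4.1) the form $A^{0,1}$ has no pole. So $\sigma$ trivializes $s^*\mathcal L$ over $\overline\Delta_r$, and the last assertion is the argument principle. ∎

Normalize the Fubini–Study form $\omega_{\rm FS}$ in (4.7) to represent $c_1(\mathcal O(1))$. If $\vartheta$ is a linear form, the Poincaré–Lelong formula gives, with the corresponding normalization of $d^c$,
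$$N(s)=\int_{\Delta_r}s^*\omega_{\rm FS}+\oint_{|\lambda|=r}s^*d^c\log\|\vartheta\|^2. \tag{4.8}$$

## 5 Compactness and convexity for the Deligne–Hitchin moduli space

### 5.1 Energy and intersection numbers

The next proposition shows that, once the monodromy converges, the energy and the area are governed by the same integer. The limiting monodromy may be reducible.

**Proposition 5.1.** *Let $s_j$ be lifted sections whose monodromies converge locally uniformly on $\mathbb C^*$ to $\rho$. Assume that $\vartheta$ does not vanish on the graph of $\rho$ over $|\lambda|=r$. After passing to a subsequence, there are integers $k_j$ and a smooth loop $A$ of flat connections on this circle, with monodromy $\rho$, such that*
$$\mathcal E_0(s_j)=\operatorname{cs}(A)+k_j+o(1),\qquad N(s_j)=w(A)+mk_j. \tag{5.1}$$

*Proof.* Let $\pi=\pi_1\Sigma$ act on the universal cover $\widetilde\Sigma$, and fix a finite generating set. In a frame over $\Delta_{3r}$, write the connection form of $s_j$ as $G_j^{-1}dG_j$. Here $G_j(\cdot,\lambda)\colon\widetilde\Sigma\to\mathrm{SL}_n$ equals $1$ at a base point. Then $G_j(\gamma z)=R_j(\gamma)G_j(z)$ for a representation $R_j$ depending holomorphically on $\lambda\neq0$.

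*Step 1: bounded representations.* On the annulus $U=\{r/2\le|\lambda|\le2r\}$, the characters of the $R_j$ lie in a compact set. Representations of minimal norm map properly onto $\mathcal M_{\rm B}$ [KN, Ne], and every orbit contains one of them in its closure. So there is a constant $K$ such that, for all $j$ and $\lambda\in U$, some positive Hermitian form $H$ satisfies
$$R_j(\gamma)^*HR_j(\gamma)<K^2H$$
for all generators $\gamma$. This condition is open, and it is convex in $H$. A partition of unity therefore gives a smooth metric $H_j$ on $\partial U\times\mathbb C^n$ which satisfies it.

Extend $H_j$ to a flat Hermitian metric on the holomorphic bundle $U\times\mathbb C^n$, by solving the Dirichlet problem [Do92]. The squared Hilbert–Schmidt norm of $R_j(\gamma)$ in this metric is subharmonic, so it is at most $nK^2$ on $U$. Choose a multivalued flat unitary frame with diagonal holonomy $\exp(2\pi i a_l)$, where $0\le a_l<1$, and multiply its $l$-th vector by $\lambda^{-a_l}$. The result is a single-valued holomorphic orthogonal frame whose lengths are bounded above and below independently of $j$.

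Hence there are holomorphic maps $c_j$ to $\mathrm{GL}_n$ for which $R_j'=c_jR_jc_j^{-1}$ is uniformly bounded on the generators. By Montel's theorem, a subsequence converges smoothly on $|\lambda|=r$ to a loop $R$ of representations with character $\rho$.

*Step 2: convergent connections.* The loop $R$ defines an $\mathrm{SL}_n$-bundle on the $3$-manifold $\Sigma\times S^1$, and every such bundle is trivial. So there is a smooth $R$-equivariant map $F\colon\widetilde\Sigma\times S^1\to\mathrm{SL}_n$. Put $A=F^{-1}dF$, with $d$ taken along $\Sigma$.

Choose $\chi\in C_c^\infty(\widetilde\Sigma)$ whose $\pi$-translates sum to $1$. The matrix functions
$$\sum_{\gamma\in\pi}\chi(\gamma^{-1}z)\,R_j'(\gamma)\,F(\gamma^{-1}z)$$
are $R'_j$-equivariant and converge to $F$ smoothly on compact sets. Their determinants are $\pi$-invariant and tend to $1$. For large $j$, divide by the principal $n$-th root of the determinant. This gives $R_j'$-equivariant maps $F_j$ into $\mathrm{SL}_n$ with $A_j':=F_j^{-1}dF_j\to A$ smoothly.

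*Step 3: comparison.* The map $g_j=F_j^{-1}c_jG_j$ is $\pi$-invariant and has determinant $\det c_j$. It is therefore a loop in $\mathcal G$, and $G_j^{-1}dG_j=A'_j\cdot g_j$. Put $k_j=\deg g_j$. By (4.2), (4.3) and Lemma 4.4,
$$\mathcal E_0(s_j)=\operatorname{cs}(A_j')+k_j,\qquad N(s_j)=w(A_j')+mk_j .$$
Finally, $\operatorname{cs}(A'_j)\to\operatorname{cs}(A)$, and $w(A'_j)=w(A)$ for large $j$. ∎

### 5.2 The compactness theorem

**Theorem 5.2.** *Let $s_j$ be lifted sections of $\mathcal M_{\rm DH}(\Sigma,\mathrm{SL}(n,\mathbb C))$, for example irreducible or admissible sections. Assume that*
$$\operatorname{Re}\mathcal E_0(s_j)\le C,\qquad\operatorname{Re}\mathcal E_\infty(s_j)\le C,\qquad\langle e\circ\rho_{s_j}\rangle\le C .$$
*Then the $s_j$ lie in one compact subset of $\mathcal M_{\rm DH}$, and a subsequence converges in $\mathcal C$ to a cycle $s+V_0+V_\infty$. In particular, it converges to the section $s$ locally uniformly over $\mathbb C^*$.*

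*Proof.* By (4.4) and its counterpart at $\infty$, the functions $e\circ\rho_{s_j}$ are uniformly bounded on compact subsets of $\{|\lambda|\ne0,1,\infty\}$. Since $e$ is proper, the same holds for $\rho_{s_j}$ in an affine embedding of $\mathcal M_{\rm B}$. The maximum principle extends the bound across the unit circle. By Montel's theorem we may assume that $\rho_{s_j}\to\rho$ locally uniformly on $\mathbb C^*$.

Choose a linear form $\vartheta$ in (4.7) which does not vanish identically on the graph of $\rho$. Choose $r$ so that it has no zeros there over $|\lambda|=r$, and apply Proposition 5.1. Theorem 4.3 gives $\operatorname{Re}\mathcal E_0(s_j)\ge-C$. Hence the first equation in (5.1) shows that the $k_j$ are bounded, and the second shows that the $N(s_j)$ are bounded.

The boundary terms in (4.8) converge. Thus the discs $s_j(\Delta_r)$ have bounded area in $\overline Y$. By Lemma 3.1 they lie in one compact subset of $Y$. The same holds at $\infty$, so a further subsequence converges in $\mathcal C$. Since this applies to every subsequence, the whole sequence lies in a compact subset of $\mathcal M_{\rm DH}$. ∎

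### 5.3 The energy of the bubbles

**Theorem 5.3.** *The integer $m$ is positive. If lifted sections $s_j$ converge in $\mathcal C$ to $s+V_0+V_\infty$, then $\mathcal E_0(s_j)$ is bounded. If moreover $s(0)$ is stable, then*
$$\lim_{j\to\infty}\mathcal E_0(s_j)=\mathcal E_0(s)+k,\qquad k=\frac{\mathcal L\cdot V_0}m\in\mathbb Z_{\ge0}.$$
*Thus $k=0$ if and only if $V_0=0$. The same statements hold at $\infty$.*

*Proof.* Suppose first that $s(0)$ is stable. Choose $\vartheta$ and a small $r$ as in the previous proof, so that $s$ is irreducible near $\overline\Delta_r$. Then $s$ has a lift there, with connection form $A_s$.

Pass to a subsequence as in Proposition 5.1. The loops $A$ and $A_s$ have the same irreducible monodromy. The loop in $\mathrm{PGL}_n$ conjugating their representations lifts to $\mathrm{GL}_n$, so $A=A_s\cdot g$ for a loop $g$ in $\mathcal G$. With $k_j'=k_j+\deg g$, equation (5.1) becomes
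$$\mathcal E_0(s_j)=\mathcal E_0(s)+k_j'+o(1),\qquad N(s_j)=N(s)+mk_j' .$$
By (4.8) and convergence of currents, $N(s_j)\to N(s)+\mathcal L\cdot V_0$. Therefore, for large $j$,
$$mk_j'=\mathcal L\cdot V_0. \tag{5.2}$$

We determine the sign of $m$ from an example. Let $\rho_0$ be the $(n-1)$-st symmetric power of a uniformizing representation. It is an irreducible variation of Hodge structure with non-zero Higgs field. Its twistor line $s$ has constant monodromy $\rho_0$ and energy $\mathcal E_0(s)=-e(\rho_0)<0$.

Flat connections whose underlying bundles on both $\Sigma$ and $\overline\Sigma$ are stable are dense in $\mathcal M_{\rm B}$. Indeed, $\mathcal M_{\rm B}$ is irreducible [Si94], and each of the two conditions defines a non-empty Zariski open subset of the corresponding de Rham space. Choose such connections with monodromy $\rho_j\to\rho_0$. The sections $s_j$ with constant monodromy $\rho_j$ are irreducible. They have zero Higgs field and zero energy at both ends.

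By Theorem 5.2 these sections subconverge to $s+V_0+V_\infty$. We have $V_0\ne0$, because $s_j(0)$ has zero Higgs field and so cannot converge to $s(0)$. For large $j$ we also have $k_j'=-\mathcal E_0(s)>0$. Since $\mathcal L$ is ample, (5.2) gives $m>0$.

Equation (5.2) now proves the limit formula along a subsequence of any subsequence, and hence along the whole sequence.

Finally, drop the assumption on $s(0)$. Convergence in $\mathcal C$ and (4.8) show that $N(s_j)$ is bounded. As $m\ne0$, the $k_j$ in (5.1) are bounded, and so is $\mathcal E_0(s_j)$. Again this applies to a subsequence of any subsequence. ∎

**Remark 5.4.** The example shows that bubbles occur. It also shows that the monodromy bound in Theorem 5.2 cannot be replaced by bounds on $s(0)$ and $s(\infty)$. The sections with constant monodromy and stable underlying bundles have zero energy, and their values at $0$ and $\infty$ lie in fixed compact sets, but their monodromies are dense in $\mathcal M_{\rm B}$.

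### 5.4 The Stein completion

**Theorem 5.5.** *Let $\mathcal S$ be the space of irreducible sections of $\mathcal M_{\rm DH}(\Sigma,\mathrm{SL}(n,\mathbb C))$. The normalization $\widehat{\mathcal S}$ of its closure in the cycle space is holomorphically convex, and $\mathcal E_0$ and $\mathcal E_\infty$ extend holomorphically to it. The normalization of $\mathcal S$ is a dense Zariski open subset of a Stein space.*

*For each $C$, only finitely many irreducible components of $\mathcal S$ contain a section satisfying the three bounds of Theorem 5.2.*

*Proof.* Theorem 5.2 gives property (a) of Proposition 3.2, and Theorem 5.3 gives property (b). For the last assertion, the sections in question form a relatively compact subset of $\mathcal C$. Such a subset meets only finitely many irreducible components of $\mathcal C$, and $\mathcal S$ is Zariski open in $\mathcal C$. ∎

Along a continuous deformation, the hypothesis on the energy can be removed. This gives a continuation principle in terms of the monodromy alone.

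**Corollary 5.6.** *Let $s_t$, $0\le t<1$, be a continuous path in $\mathcal S$. Assume that on the unit circle $\rho_{s_t}$ converges smoothly, as $t\to1$, to a loop of irreducible characters. Then this loop is the monodromy of a section $s$ of $\mathcal M_{\rm DH}$, and $s_t\to s$ locally uniformly over $\mathbb C^*$.*

*Proof.* Irreducible representations form a principal $\mathrm{PGL}_n$-bundle over their characters. Hence a convergent sequence of smooth loops of irreducible characters, with irreducible limit, lifts to a convergent sequence of loops of representations. By Step 2 of Proposition 5.1, it lifts further to a convergent sequence of loops of flat connections. Each lift is unique up to a loop in $\mathcal G$.

By (4.2), $\operatorname{cs}$ therefore defines a continuous function on such loops with values in $\mathbb C/\mathbb Z$. By (4.3), $\mathcal E_0(s_t)$ converges modulo $\mathbb Z$. Being continuous in $t$, it converges in $\mathbb C$. The same holds for $\mathcal E_\infty$.

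Theorem 5.2 now applies to every sequence $t_j\to1$. All limiting sections have the given monodromy on the unit circle, so they coincide. ∎

## References

[An] C. K. Anand, Uniton bundles, arXiv:dg-ga/9508011.

[BM] D. Barlet, J. Magnússon, *Complex Analytic Cycles I, II*, Grundlehren Math. Wiss., Springer.

[BBHR] F. Beck, I. Biswas, S. Heller, M. Röser, Geometry of the space of sections of twistor spaces with circle action, *SIGMA* 22 (2026), 008, arXiv:2102.10853.

[BeHR] F. Beck, S. Heller, M. Röser, Energy of sections of the Deligne–Hitchin twistor space, *Math. Ann.* 380 (2021), arXiv:1903.02497.

[Bi] E. Bishop, Conditions for the analyticity of certain sets, *Michigan Math. J.* 11 (1964).

[BiHR] I. Biswas, S. Heller, M. Röser, Real holomorphic sections of the Deligne–Hitchin twistor space, *Comm. Math. Phys.* 366 (2019), arXiv:1802.06587.

[BGL] D. Burns, V. Guillemin, E. Lerman, Kaehler cuts, arXiv:math/0212062.

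[dCZ] M. A. de Cataldo, S. Zhang, Projective completion of moduli of $t$-connections on curves in positive and mixed characteristic, arXiv:2104.12209.

[Co] K. Corlette, Flat $G$-bundles with canonical metrics, *J. Differential Geom.* 28 (1988).

[DLM] G. Deschamps, N. Le Du, C. Mourougane, Hessian of the natural Hermitian form on twistor spaces, arXiv:1202.0183.

[Do87] S. K. Donaldson, Twisted harmonic maps and the self-duality equations, *Proc. London Math. Soc.* 55 (1987).

[Do92] S. K. Donaldson, Boundary value problems for Yang–Mills fields, *J. Geom. Phys.* 8 (1992).

[DPW] J. Dorfmeister, F. Pedit, H. Wu, Weierstrass type representation of harmonic maps into symmetric spaces, *Comm. Anal. Geom.* 6 (1998).

[DH] J. J. Duistermaat, G. J. Heckman, On the variation in the cohomology of the symplectic form of the reduced phase space, *Invent. Math.* 69 (1982).

[Ha] T. Hausel, Compactification of moduli of Higgs bundles, *J. Reine Angew. Math.* 503 (1998).

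[HH] L. Heller, S. Heller, Higher solutions of Hitchin's self-duality equations, arXiv:1801.02402.

[HHT] L. Heller, S. Heller, M. Traizet, Application of Chern–Simons gauge theory to the enclosed volume of constant mean curvature surfaces in the 3-sphere, arXiv:2506.20142.

[Hi87] N. J. Hitchin, The self-duality equations on a Riemann surface, *Proc. London Math. Soc.* 55 (1987).

[Hi02] N. J. Hitchin, The Wess–Zumino term for a harmonic map, *J. Reine Angew. Math.* 543 (2002).

[Hi13] N. J. Hitchin, On the hyperkähler/quaternion Kähler correspondence, *Comm. Math. Phys.* 324 (2013).

[HKLR] N. J. Hitchin, A. Karlhede, U. Lindström, M. Roček, Hyperkähler metrics and supersymmetry, *Comm. Math. Phys.* 108 (1987).

[KV] D. Kaledin, M. Verbitsky, Non-Hermitian Yang–Mills connections, *Selecta Math.* 4 (1998).

[KN] G. Kempf, L. Ness, The length of vectors in representation spaces, in Lecture Notes in Math. 732, Springer, 1979.

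[Ne] A. Neeman, The topology of quotient varieties, *Ann. of Math.* 122 (1985).

[PS] A. Pressley, G. Segal, *Loop Groups*, Oxford University Press, 1986.

[Qu] D. Quillen, Determinants of Cauchy–Riemann operators over a Riemann surface, *Funct. Anal. Appl.* 19 (1985).

[SU] J. Sacks, K. Uhlenbeck, The existence of minimal immersions of 2-spheres, *Ann. of Math.* 113 (1981).

[Si94] C. Simpson, Moduli of representations of the fundamental group of a smooth projective variety I, II, *Publ. Math. IHÉS* 79, 80 (1994).

[Si97] C. Simpson, The Hodge filtration on nonabelian cohomology, in *Algebraic Geometry, Santa Cruz 1995*, Proc. Sympos. Pure Math. 62, Part 2, 1997.

[St] The Stacks Project Authors, *The Stacks Project*.

[Ve] M. Verbitsky, Rational curves and special metrics on twistor spaces, *Geom. Topol.* 18 (2014), arXiv:1210.6725.
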